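# Faithful and Near-Deterministic Cyclic Quantum Teleportation of Schrödinger Cat Coherent-States via Displaced-Cat Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Using channels that entangle a single photon with displaced cat states, we give a scheme in which three parties pass three unknown Schrödinger cat coherent-states of amplitude $\alpha$ around a cycle with exactly unit fidelity. The senders use linear optics and photon counting. Each receiver holds one mode and applies only a displacement and a phase shift. With Bell coherent-states, such receivers cannot succeed with probability above $1/8$. Here, for $\alpha\ge1$, a single round with about $3\alpha^2$ photons per link fails with probability at most $25e^{-2\alpha^2}$, which is optimal up to a constant factor. With larger channels the failure probability tends to zero at every amplitude. If each receiving mode holds $E$ photons on average, its least possible value is asymptotic to $3\alpha^2/(2E\sinh2\alpha^2)$. The corresponding limit for passive senders is also determined.

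## I. Introduction

Quantum Teleportation (QT) transfers an unknown state by means of shared entanglement and a classical message [1,2]. When the qubit is encoded in the coherent states $|\pm\alpha\rangle$ [3], a beam splitter and two photon counters perform an almost complete Bell measurement. The difficulty lies with the receiver. Half of the outcomes call for the sign flip $|\pm\alpha\rangle\to\pm|\pm\alpha\rangle$, which is not unitary. The faithful scheme of van Enk and Hirota [4] therefore succeeds with probability $1/2$.

Several remedies are known. Jeong, Kim and Lee [5] approximated the flip by a displacement, at the price of an infidelity of order $1/\alpha^2$. A recent hybrid scheme [6] uses the same approximation. Ralph et al. [7] and Lund and Ralph [8] repeat the teleportation until two flips cancel. This needs fresh entangled states and photon counting at the receiver, and the vacuum outcome keeps the success probability below one at fixed $\alpha$. Other schemes carry the flip in a Pauli frame [9], assume that even and odd cats can be interconverted [10], or use atoms in cavities or dispersive measurements [11-13]. For photonic qubits, Knill, Laflamme and Milburn (KLM) [14] approach unit probability with a receiver who selects one of many modes.

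Cyclic QT, in which each of three parties sends a state to the next, was introduced by Chen et al. [15]. Pathak and Singh [16] extended it to cat states through three Bell coherent-states. Their protocol is faithful with probability $1/8$ for intense fields. The other detection-events are only near-faithful, because they rely on the approximate displacement.

To our knowledge, no scheme has exceeded one half per link with unit fidelity while keeping such simple receivers. We show that the displacement becomes an *exact* correction once the channel is redesigned, and we find the best asymptotic performance that these receivers allow.

The construction borrows several ideas. A joint measurement becomes linear-optical when one photon carries both systems [17,18]. The transfer of a cat qubit to a photon is adapted from Park, Lee and Jeong [19]. We also use ensemble steering [20], the connection between teleportation and encryption [21], and encryption by random displacements [22].

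Section II describes the protocol. Section III evaluates the probability of success and the fidelity when each sender mixes the input on one beam splitter. Section IV finds the maximal probability of success. Section V gives conclusions and open problems. The longer derivations are in the Appendices.

## II. Scheme for Simultaneous Faithful Teleportation in Cyclic Sequence

Let $\alpha>0$ and $s=e^{-2\alpha^2}$. The even and odd cats, and the difference of their mean photon numbers, are

$$|\pm\rangle=\frac{|\alpha\rangle\pm|-\alpha\rangle}{\sqrt{2(1\pm s)}},\qquad \Delta=\alpha^2(\coth\alpha^2-\tanh\alpha^2)=\frac{2\alpha^2}{\sinh2\alpha^2}\le1. \tag{1}$$

Alice, Bob and Charlie hold unknown states $|\psi\rangle=\sum_{\sigma=\pm}\psi_\sigma|\sigma\rangle$ in modes $a,b,c$. These are to appear in modes 4 (Bob), 5 (Charlie) and 6 (Alice). A heralded event is *faithful* if, for all inputs, the outputs equal the inputs exactly. We write $D(\beta)$ for the displacement operator and $\Pi=e^{i\pi\hat n}$ for the $\pi$ phase shift, so that $\Pi|\sigma\rangle=\sigma|\sigma\rangle$. All devices are ideal.

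The three links are identical and run simultaneously, so we describe $A\to B$. Choose $K$ displacements $\beta_k$ with probabilities $\mu_k>0$, and put

$$\rho_\pm=\sum_k\mu_kD(\beta_k)|\pm\rangle\langle\pm|D(\beta_k)^\dagger,\qquad T=\tfrac12\|\rho_+-\rho_-\|_1 . \tag{2}$$

The operator

$$\rho=\frac{\rho_++\rho_-+|\rho_+-\rho_-|}{2(1+T)}=\sum_l\lambda_l|r_l\rangle\langle r_l|,\qquad\lambda_l>0, \tag{3}$$

is a state of rank at most $2K$, written here in its eigenbasis. It satisfies $\rho\ge\rho_\pm/(1+T)$. In particular, its support contains every $D(\beta_k)|\pm\rangle$.

Alice also has a group of ancilla modes, labelled 1. Their state $\sum_j\omega_j|A_j\rangle\langle A_j|$ has finite rank and commutes with their total photon-number parity. The quantum channel of the link is

$$|\Omega\rangle=\sum_{j,l}\sqrt{\omega_j\lambda_l}\;|A_j\rangle_1\,|j,l\rangle_J\,|r_l\rangle_4 , \tag{4}$$

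where $|j,l\rangle_J$ is a **single photon** in the mode labelled $(j,l)$. Alice keeps 1 and $J$, and Bob holds only mode 4. Any linear map of norm at most one on the photon can be realized by beam splitters and phase shifters: one dilates it to a unitary [18] and sends the extra outputs to discarded ports.

**Step-1**: Alice mixes mode $a$ with the modes 1 in a passive interferometer and counts the photons at all its outputs. Let $p_\pm(m)$ be the probability of the count pattern $m$ for the input $|\pm\rangle$.

The pattern defines a Kraus operator $K_m$ from the input to the label $j$. Counting reveals the total parity, and the ancilla state commutes with parity, so $\langle+|K_m^\dagger K_m|-\rangle=0$. Thus $K_m|+\rangle$ and $K_m|-\rangle$ are orthogonal, with squared norms $p_\pm(m)$.

**Step-2**: Alice applies to the label $j$ a contraction $L_m$ such that

$$L_mK_m|\sigma\rangle=\sqrt{\min\{p_+(m),p_-(m)\}}\;|\sigma\rangle_J . \tag{5}$$

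The unknown qubit is now loaded exactly into the photon. This happens with probability $1-t$, where

$$t=\tfrac12\sum_m|p_+(m)-p_-(m)| . \tag{6}$$

The remaining state is $|\Phi\rangle=\sum_{\sigma,l}\psi_\sigma\sqrt{\lambda_l}\,|\sigma,l\rangle_J|r_l\rangle_4$.

**Step-3**: Alice sends the photon through a fixed interferometer with detectors labelled $(k,\eta)$, where $\eta=0,1$. Its amplitudes are

$$\langle w_{k\eta}|\sigma,l\rangle=\sqrt{\frac{\mu_k}{2(1+T)}}\;\frac{\sigma^\eta\,\langle r_l|D(\beta_k)|\sigma\rangle}{\sqrt{\lambda_l}} . \tag{7}$$

To see that this interferometer exists, take $|x\rangle=\sum x_{\sigma l}|\sigma,l\rangle$ and set $|y_\sigma\rangle=\sum_lx^*_{\sigma l}\lambda_l^{-1/2}|r_l\rangle$. The sum over $\eta$ removes the cross terms in $\sigma$, and

$$\sum_{k,\eta}|\langle w_{k\eta}|x\rangle|^2=\sum_\sigma\frac{\langle y_\sigma|\rho_\sigma|y_\sigma\rangle}{1+T}\le\sum_\sigma\langle y_\sigma|\rho|y_\sigma\rangle=\langle x|x\rangle . \tag{8}$$

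Hence Eq. (7) is a contraction. A click at $(k,\eta)$ leaves mode 4 in the heralded state

$$\langle w_{k\eta}|\Phi\rangle=\sqrt{\frac{\mu_k}{2(1+T)}}\;D(\beta_k)\,\Pi^\eta|\psi\rangle . \tag{9}$$

If none of these detectors clicks, Alice announces failure.

**Step-4**: Alice sends $(k,\eta)$ to Bob, who applies $\Pi^\eta D(-\beta_k)$ and obtains $|\psi\rangle$. At the same time Bob does the same for Charlie, and Charlie for Alice.

Summing the squared norms in Eq. (9) gives the following.

**Result-1.** *For every $\alpha>0$ and all inputs, the protocol is faithful with probability*

$$P=\left(\frac{1-t}{1+T}\right)^3\ge1-3(t+T). \tag{10}$$

Without displacements $T=1$, which gives the familiar factor $1/2$ per link. The gain comes from displacements that make the even and odd cats hard to tell apart.

The simplest form of Steps 1 and 2 uses one ancilla mode, with $|A_\pm\rangle=|\pm\rangle$ and $\omega_\pm=1/2$. The interferometer is the symmetric beam splitter $|\gamma,\gamma'\rangle\to|(\gamma+\gamma')/\sqrt2,(\gamma-\gamma')/\sqrt2\rangle$. At most one detector fires. For $n>0$, with $c_n=\langle n|\sqrt2\alpha\rangle$ and $\tau=(-1)^n\sigma$,

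$$K_{(n,0)}|\sigma\rangle=\frac{c_n\,|\tau\rangle_J}{\sqrt{2(1+\sigma s)(1+\tau s)}},\qquad K_{(0,n)}|\sigma\rangle=\tau K_{(n,0)}|\sigma\rangle . \tag{11}$$

Three cases arise (see Table I).

**Case-I:** For odd $n$ the two norms are equal, and Alice only exchanges the labels. Since $\sum_{n\,\rm odd}c_n^2=(1-s^2)/2$, this case contributes $1/2$.

**Case-II:** For even $n>0$ she attenuates the amplitude of the label "$-$" by $(1-s)/(1+s)=\tanh\alpha^2$. Since $\sum_{n>0\,\rm even}c_n^2=(1-s)^2/2$, this case contributes $\frac12\tanh^2\alpha^2$.

**Case-III:** If no photon is counted, the link fails.

| Counts | Operation $L_m$ on the label $j$ | Probability of loading |
|---|---|---|
| (odd, 0) | exchange | $1/4$ |
| (0, odd) | phase $\pi$ on "$-$", then exchange | $1/4$ |
| (even $>0$, 0) | attenuate "$-$" | $\frac14\tanh^2\alpha^2$ |
| (0, even $>0$) | phase $\pi$ on "$-$", attenuate "$-$" | $\frac14\tanh^2\alpha^2$ |

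Table I. Detection-events for loading with one beam splitter.

Altogether,

$$t=\tfrac12\,\mathrm{sech}^2\alpha^2\le2e^{-2\alpha^2}. \tag{12}$$

## III. Probability and Fidelity with One Beam Splitter per Link

The displacement $D(i\pi/4\alpha)$ reverses the interference fringes of a cat. We therefore take a comb with this spacing and a Gaussian envelope of width $\kappa$:

$$\beta_k=\frac{i\pi k}{4\alpha},\qquad|k|\le k_0=\left\lceil\frac{8\kappa\alpha^2}{\pi}\right\rceil,\qquad\mu_k\propto e^{-|\beta_k|^2/2\kappa^2}. \tag{13}$$

Here $K=2k_0+1$. The photon occupies at most $4K$ modes, and the message has $\lceil\log_2(2K+1)\rceil$ bits. Appendix A shows that, for $\alpha\ge1$ and $\kappa\ge1/2$,

$$T\le2.4\,e^{-2\vartheta\alpha^2}+2.2\,e^{-2\alpha^2},\qquad\vartheta=\frac{4\kappa^2}{4\kappa^2+1}. \tag{14}$$

Inserting Eqs. (12) and (14) into Eq. (10) gives the following.

**Result-2.** *For $\alpha\ge1$ and $\kappa\ge1/2$, the cycle is faithful except with probability*

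$$1-P\le7.2\,e^{-2\vartheta\alpha^2}+12.6\,e^{-2\alpha^2}. \tag{15}$$

*For $\kappa=\alpha$ one has $2\vartheta\alpha^2\ge2\alpha^2-\frac12$, so that $1-P\le25e^{-2\alpha^2}$.*

For $\kappa\le\alpha$ and large $\alpha$, each channel contains at most $2\alpha^2+\kappa^2+1+o(1)$ photons on average (Appendix A). A Bell coherent-state contains about $2\alpha^2$. With $\kappa=1$, two extra photons per link thus replace the failure probability $7/8$ by $O(e^{-1.6\alpha^2})$.

As examples, Eq. (15) gives $P>0.99$ for $\alpha=\kappa=2$, where $K=43$. It gives $1-P<5\times10^{-6}$ for $\alpha=3$ and $\kappa=1$, where $K=47$.

If failed runs are kept, the joint fidelity of the three outputs is still at least $P$. The unconditional infidelity is then exponentially small in $\alpha^2$, whereas it is of order $1/\alpha^2$ in the near-faithful events of Ref. [16]. Repeated teleportation [7] roughly halves the failure probability in each round. To reach $e^{-2\alpha^2}$ it needs of order $\alpha^2$ rounds, with of order $\alpha^4$ photons available for them.

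Appendix D shows that the channel of this section can be heralded off-line by linear optics.

## IV. Maximal Probability of Success

We speak of *displacement receivers* when modes 4, 5 and 6 are left untouched until each is corrected by a displacement and a phase shift. The channel may be any tripartite state. All other operations are arbitrary and may even be performed jointly.

For a faithful outcome, the unnormalized state of these modes before correction is $c\,U\psi U^\dagger$. Here $\psi$ is the density operator of the three inputs, and $U=U_4\otimes U_5\otimes U_6$ with $U_i=D(\beta_i)e^{i\theta_i\hat n}$.

The weight $c$ does not depend on the inputs. Indeed, apply linearity to two different orthogonal resolutions of the identity of one input qubit. The resulting operator is diagonal in both bases, so it is a scalar and the four weights agree.

The sum over all outcomes is the reduced state $\rho_{456}$ of the channel. We therefore have a no-signalling inequality, of a kind also used for port-based teleportation [23]:

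$$\rho_{456}\ge P\int d\mu(U)\,U\psi U^\dagger\quad\text{for all inputs}, \tag{16}$$

where $\mu$ is the distribution of $U$ given success. It has two immediate consequences.

First, Bell coherent-states confine each receiving mode to the span of $|\pm\alpha\rangle$. Distinct coherent states are linearly independent, so Eq. (16) forces $\beta_i=0$ and $\theta_i\in\{0,\pi\}$. The eight orthogonal inputs $|\pm,\pm,\pm\rangle$ then give $P\le1/8$. With these receivers, the probability in Ref. [16] can be improved only by changing the channel.

Second, consider one link with success probability $p$ and the corrections of Section II, distributed according to $\mu_k$. The state of its receiving mode dominates both $p\rho_+$ and $p\rho_-$. Test the first inequality with the projector on the positive part of $\rho_+-\rho_-$, and the second with its complement. Adding them gives $p\le1/(1+T)$, so Step-3 is exactly optimal.

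The loading loss $t$ can be made arbitrarily small at every amplitude by borrowing the Fourier interferometer of KLM [14]. Take $N$ ancilla modes in the uniform mixture of the states $|-\rangle^{\otimes j}|+\rangle^{\otimes(N-j)}$, $j=0,\dots,N$. Mix them with the input in an $(N+1)$-port Fourier interferometer.

A cyclic shift of the ports changes only the phases of the output modes. The input $|-\rangle$ with ancilla $j$ therefore has the same count statistics as the input $|+\rangle$ with ancilla $j+1$. All but the end terms cancel in Eq. (6), and

$$t\le\frac1{N+1}. \tag{17}$$

It remains to choose the best displacements. This is done in Appendix B. Below, $o(1)$ refers to $E/(1+\alpha^2)\to\infty$ and is uniform in $\alpha>0$.

**Result-3.** *Let each receiving mode have mean photon number at most $E$. The supremum $P_{\max}$ of the probability of faithful Cyclic QT with displacement receivers satisfies*

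$$1-P_{\max}=(1+o(1))\,\frac{3\Delta}{4E}=(1+o(1))\,\frac{3\alpha^2}{2E\sinh2\alpha^2}. \tag{18}$$

*The bound holds for arbitrary senders, and it is attained by the linear-optical protocol of Section II.*

The asymptotically optimal displacements have a density proportional to $\ln(4E/|\beta|^2)$ on the disc $|\beta|^2<4E$.

Since $P_{\max}$ increases with $E$, Eq. (18) also gives $1-P\ge c\Delta/(E+1+\alpha^2)$ for every $E$, with an absolute constant $c>0$. As $\Delta\ge4\alpha^2e^{-2\alpha^2}$, a budget of $O(\alpha^2)$ photons implies a failure probability of at least a constant times $e^{-2\alpha^2}$ for $\alpha\ge1$. Result-2 with $\kappa=\alpha$ is therefore optimal up to a constant factor.

The senders obey a similar law. A *passive sender* is a station that uses beam splitters, phase shifters, photon counting and feed-forward, and communicates only classically with the rest of the network. Her budget counts all photons in the station other than the input, including local oscillators.

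**Result-4.** *For passive senders with mean photon number at most $E$ and arbitrary receivers,*

$$1-P_{\max}=(1+o(1))\,\frac{3\Delta}{2E}. \tag{19}$$

*This value is attained by the protocol of Section II.*

The proof is in Appendix C. Its converse part is a photon-number conservation argument of Wigner–Araki–Yanase type [24,25]. When both budgets are imposed, the protocol asymptotically fails with at most the sum of Eqs. (18) and (19). This is within a factor of two of the optimum.

## V. Conclusions and Future Prospects

We have given a single-round protocol for faithful Cyclic QT of cat states in which each receiver applies one displacement and one phase shift. It raises the probability of success from $1/8$, the ceiling for Bell coherent-states with these receivers, to at least $1-25e^{-2\alpha^2}$ for $\alpha\ge1$. With larger channels the probability approaches one at every amplitude. Eqs. (18) and (19) give the sharp cost in photons at each end of a link.

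The price is a longer classical message and a more elaborate channel. The preparation in Appendix D has a small heralding probability, which we have not optimized. The sharp constant of Result-4 is reached with a photon spread over very many modes, whereas Sections III and IV otherwise use explicit finite interferometers and finite sets of displacements. Efficient preparation, the effect of loss, and the optimum for receivers who may also squeeze remain open.

## Appendix A: The comb of displacements

Eq. (1) gives

$$|+\rangle\langle+|-|-\rangle\langle-|=\frac{|\alpha\rangle\langle-\alpha|+|-\alpha\rangle\langle\alpha|-s\big(|\alpha\rangle\langle\alpha|+|-\alpha\rangle\langle-\alpha|\big)}{1-s^2}. \tag{A1}$$

Let $f(\delta)=e^{i\delta\hat q}|0\rangle\langle0|e^{-i\delta\hat q}$ with $\hat q=\hat a+\hat a^\dagger$. For real $\delta$,

$$D(i\delta)|\alpha\rangle\langle-\alpha|D(i\delta)^\dagger=e^{4i\alpha\delta}D(\alpha)f(\delta)D(\alpha).$$

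With $h=\pi/4\alpha$ it follows that

$$T\le\frac{\|S\|_1+s}{1-s^2},\qquad S=\sum_{|k|\le k_0}\mu_k(-1)^kf(kh). \tag{A2}$$

Let $\phi$ be the centred normal density of variance $\kappa^2$. Poisson summation gives

$$\sum_{k\in\mathbb Z}h\phi(kh)(-1)^kf(kh)=\sum_{m\ \rm odd}\int\phi(\delta)e^{4im\alpha\delta}f(\delta)\,d\delta . \tag{A3}$$

The function $f$ is entire, with $\|f(\delta+iy)\|_1=e^{2y^2}$, and $|\phi(\delta+iy)|=\phi(\delta)e^{y^2/2\kappa^2}$. Shifting the contour bounds the trace norm of the $m$-th integral by

$$\min_y\exp\big[(2+1/2\kappa^2)y^2-4m\alpha y\big]=e^{-2\vartheta m^2\alpha^2}.$$

Since $\vartheta\alpha^2\ge1/2$, the trace norm of Eq. (A3) is at most $2e^{-2\vartheta\alpha^2}/(1-e^{-8})$.

Poisson summation also gives $\sum_kh\phi(kh)\ge1$. Because $k_0h\ge2\kappa\alpha$, the terms with $|k|>k_0$ have total weight at most $2\int_{2\kappa\alpha}^\infty\phi\le s$. Hence

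$$\|S\|_1\le\frac{2.001\,e^{-2\vartheta\alpha^2}+s}{1-s}.$$

Inserting this into Eq. (A2) and using $s\le e^{-2}$ gives Eq. (14).

We next bound the photon number of mode 4, for any choice of displacements. Put $X=\rho_+-\rho_-$. The Cauchy–Schwarz inequality gives $\mathrm{tr}(\hat n|X|)\le(2T)^{1/2}\,\mathrm{tr}(\hat n^2|X|)^{1/2}$. Moreover,

$$\mathrm{tr}(\hat n^2|X|)\le\|\hat n^2X\|_1\le\sum_{\sigma,k}\mu_k\|\hat n^2D(\beta_k)|\sigma\rangle\|\le C\sum_k\mu_k(1+\alpha^2+|\beta_k|^2)^2 .$$

Here and below $C$ denotes an absolute constant. Eq. (3) now yields

$$\mathrm{tr}(\hat n\rho)\le\alpha^2\coth2\alpha^2+\sum_k\mu_k|\beta_k|^2+C\Big[T\sum_k\mu_k(1+\alpha^2+|\beta_k|^2)^2\Big]^{1/2}. \tag{A4}$$

For the comb with $\kappa\le\alpha$, the last term is exponentially small. The second term is at most $\kappa^2$. Indeed, Poisson summation gives $\sum_k(kh)^2\phi(kh)\le\kappa^2\sum_k\phi(kh)$, and truncation only lowers the variance. Adding the ancilla, with $\alpha^2\coth2\alpha^2$ photons, and the photon $J$ gives the count stated in Section III.

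## Appendix B: Proof of Result-3

Let $w=1+\alpha^2$ and $G_v(\gamma)=e^{-|\gamma|^2/v}/\pi v$. Let $Q_\pm(\gamma)=|\langle\gamma|\pm\rangle|^2/\pi$ be the Husimi functions of the cats. Gaussian integration of Eq. (A1) gives

$$H:=G_{\alpha^2}*(Q_--Q_+)=\frac{G_w(\gamma)}{\sinh2\alpha^2}\left[e^{-\alpha^2/w}\cosh\frac{2\alpha\,\mathrm{Re}\,\gamma}{w}-e^{\alpha^2/w}\cos\frac{2\alpha\,\mathrm{Im}\,\gamma}{w}\right]. \tag{B1}$$

This function is even in $\mathrm{Re}\,\gamma$ and in $\mathrm{Im}\,\gamma$. The two cats have the same $\langle\hat a^2\rangle$, and their mean photon numbers differ by $\Delta$. Therefore

$$\int H=0,\qquad\int\gamma^2H=0,\qquad\int|\gamma|^2H=\Delta .$$

For $\gamma=\sqrt w(u+iv)$, the bracket in Eq. (B1) has modulus at most $(\alpha^2/w)(2\sinh1+\cosh2u+2ev^2)$. Hence $\int|\gamma|^4|H|\le C\Delta w$.

By Taylor's theorem, for any smooth $f$ and any angle $\theta$,

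$$\int f(\beta+e^{i\theta}\gamma)H(\gamma)\,d^2\gamma=\frac\Delta4\nabla^2f(\beta)+r(\beta),\qquad\|r\|_p\le C\Delta w\|\partial^4f\|_p\quad(p=1,\infty). \tag{B2}$$

Fix a small $\varepsilon>0$. Let $\chi$ be a smooth, radial, compactly supported probability density with $\int|\beta|^2\chi=\varepsilon$. The constants in $O(\cdot)$ below depend only on $\chi$.

**Attainability.** Take $m_0(\beta)=(2/\pi)\ln(1/|\beta|)$ on the unit disc and zero outside. This is a probability density with second moment $1/4$. Its Laplacian consists of a mass $-4$ at the origin and a mass $+4$ spread on the unit circle. Thus $m=m_0*\chi$ has second moment $\frac14+\varepsilon$ and $\|\nabla^2m\|_1\le8$.

Put $m_R(\beta)=R^{-2}m(\beta/R)$, and draw the displacements from $m_R*G_w$. Averaging a state over displacements with density $G_1$ turns it into $\int Q(\gamma)|\gamma\rangle\langle\gamma|\,d^2\gamma$, where $Q$ is its Husimi function. Since $G_w=G_{\alpha^2}*G_1$,

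$$\rho_--\rho_+=\int(m_R*H)(\gamma)\,|\gamma\rangle\langle\gamma|\,d^2\gamma .$$

Eq. (B2) then gives

$$T\le\tfrac12\|m_R*H\|_1\le\frac{\Delta}{R^2}\left[1+O\!\left(\frac{w}{R^2}\right)\right]. \tag{B3}$$

Displaced states depend continuously on $\beta$ in trace norm. A finitely supported distribution therefore reproduces $T$ and the second and fourth moments to any accuracy.

As $R^2/w\to\infty$ we have $T\to0$, and Eq. (A4) gives $\mathrm{tr}(\hat n\rho)\le(\frac14+\varepsilon+o(1))R^2$. Choose $R$ so that this bound equals $E$, and let $N\to\infty$ in Eq. (17). Eq. (10) then gives

$$1-P_{\max}\le(1+4\varepsilon+o(1))\,\frac{3\Delta}{4E}.$$

**Converse.** The function $f_0(\beta)=1-(1-|\beta|^2)_+^2$ is continuously differentiable. Its Laplacian is $8-16|\beta|^2$ inside the unit disc and zero outside. Hence $f=f_0*\chi$ satisfies

$$0\le f\le1,\qquad|\nabla^2f|\le8,\qquad\nabla^2f\ge8-16\varepsilon-16|\beta|^2 .$$

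Set $f_E(\beta)=f(\beta/2\sqrt E)$, and define a two-outcome measurement by

$$M_-=\frac1\pi\int(f_E*G_{\alpha^2})(\gamma)\,|\gamma\rangle\langle\gamma|\,d^2\gamma,\qquad M_+=1-M_- .$$

For $U=D(\beta)e^{i\theta\hat n}$ let $g(U)=\langle-|U^\dagger M_-U|-\rangle-\langle+|U^\dagger M_-U|+\rangle$. This equals the left side of Eq. (B2) with $f_E$ in place of $f$. Therefore

$$g(U)\ge\frac{\Delta}{2E}\left(1-2\varepsilon-\frac{|\beta|^2}{2E}\right)-O\!\left(\frac{\Delta w}{E^2}\right),\qquad|g(U)|=O\!\left(\frac\Delta E\right). \tag{B4}$$

Apply Eq. (16) to the input $|\sigma_1,\sigma_2,\sigma_3\rangle$, take the trace with $M_{\sigma_1}\otimes M_{\sigma_2}\otimes M_{\sigma_3}$, and sum over the eight inputs. This gives

$$1\ge P\int d\mu\prod_{i=4}^6\big(1+g(U_i)\big). \tag{B5}$$

The cats have zero mean field, so Eq. (16) also gives $P\int|\beta_i|^2d\mu\le E$. Expanding the product in Eq. (B5) and using Eq. (B4),

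$$1-P\ge\frac{3\Delta}{2E}\Big[P(1-2\varepsilon)-\frac12\Big]-O\!\left(\frac{\Delta w}{E^2}\right).$$

If $P\ge1-\varepsilon$, the right side is at least $(1-6\varepsilon-o(1))\,3\Delta/4E$. Otherwise $1-P>\varepsilon$, which exceeds $3\Delta/4E$ for large $E$. Letting $\varepsilon\to0$ proves Eq. (18).

## Appendix C: Proof of Result-4

Let $\nu_\pm$ be the photon-number distributions of the cats. Their generating functions are $\cosh(\alpha^2z)/\cosh\alpha^2$ and $\sinh(\alpha^2z)/\sinh\alpha^2$, which differ by $2\sinh(\alpha^2(1-z))/\sinh2\alpha^2$. Multiplying by $e^{\alpha^2(z-1)}$ gives

$$(\nu_--\nu_+)*\mathrm{Poi}(\alpha^2)=\frac{\mathrm{Poi}(2\alpha^2)-\delta_0}{\sinh2\alpha^2}, \tag{C1}$$

where Poi denotes the Poisson distribution.

**Attainability.** Let $u_L$ be uniform on $\{0,\dots,L-1\}$, and put $q=\mathrm{Poi}(\alpha^2)*u_L$. A shift by $x$ changes $u_L$ by at most $x/L$ in total variation. By Eq. (C1), the total-variation distance between $\nu_+*q$ and $\nu_-*q$ is therefore at most $\Delta/L$. Truncating $q$ far in its tail lowers its mean and changes this distance arbitrarily little.

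Take $M$ ancilla modes. With probability $q_k$, let them be maximally mixed on their $k$-photon subspace. Use an $(M+1)$-port interferometer that splits the input with equal amplitudes. The ancilla is diagonal in total photon number, so only the photon-number distribution of the input affects the counts.

For $j$ input photons and $k$ ancilla photons, the state is invariant under permutations of the output modes. Given that no detector receives two or more photons, the occupied detectors thus form a uniformly random set of size $j+k$.

Each normalized ancilla mode has $\langle\hat n\rangle=k/M$ and $\langle\hat n(\hat n-1)\rangle=2k(k-1)/M(M+1)$. The probability that some detector receives two or more photons is consequently at most

$$\frac12\sum_i\langle\hat n_i(\hat n_i-1)\rangle\le\frac{j(j-1)/2+2jk+k(k-1)}{M+1}\le\frac{(j+k)^2}{M+1}.$$

As $M\to\infty$ the pattern reveals only the total count, and $\limsup t\le\Delta/L$ up to the truncation error. The station holds at most $\alpha^2+(L+1)/2$ photons on average, including $J$. By Appendix B, $T$ can be made negligible. Eq. (10) with $L=\lfloor2E-2\alpha^2-1\rfloor$ gives the upper bound in Eq. (19).

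**Converse.** Let each sender count her remaining photons at the end, which does not disturb the outputs. Her total count is $N_i=k_i+n_i$. Here $n_i$ has the distribution $\nu_{\sigma_i}$ of her input. The photon numbers $k_i$ of the stations have a joint distribution that is independent of the inputs, with $\mathbb E k_i\le E$.

By the linearity argument preceding Eq. (16), the probability of success together with given totals $(N_1,N_2,N_3)$ does not depend on the inputs. It is therefore at most the probability of these totals for each of the eight inputs.

Take any function $F$ with values in $[0,1]$. Average these eight bounds with the weight $F(N_i)$ for $\sigma_i=+$ and $1-F(N_i)$ for $\sigma_i=-$. Summing over the totals,

$$P\le\mathbb E\prod_{i=1}^3\big(1-g(k_i)\big),\qquad g(k)=\sum_n\big[\nu_-(n)-\nu_+(n)\big]F(k+n). \tag{C2}$$

Choose $F(N)=\mathbb EF_0(N+Y)$, with $Y\sim\mathrm{Poi}(\alpha^2)$ and $F_0(x)=1-(1-x/\Lambda)_+^2$. By Eq. (C1),

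$$g(k)=\frac{\mathbb E[F_0(k+Z)-F_0(k)]}{\sinh2\alpha^2},\qquad Z\sim\mathrm{Poi}(2\alpha^2).$$

Since $F_0'(x)=(2/\Lambda)(1-x/\Lambda)_+$,

$$0\le g(k)\le\frac{2\Delta}\Lambda,\qquad g(k)\ge\frac{2\Delta}\Lambda\left(1-\frac{k+\alpha^2+1/2}{\Lambda}\right).$$

With $\Lambda=2E+2\alpha^2+1$, Eq. (C2) gives $1-P\ge3\Delta/\Lambda-12\Delta^2/\Lambda^2$. This proves Eq. (19).

## Appendix D: Preparation of the channel

The channel of Section III has the form $\sum_{i=1}^d|x_i\rangle_J|\gamma_i\rangle_1|\gamma_i'\rangle_4$, with $d=4K$. The pairs $(\gamma_i,\gamma_i')$ run over $\{\pm\alpha\}\times\{\pm\alpha+\beta_k\}$, and the $|x_i\rangle$ are unnormalized one-photon vectors.

Mixing even cats and heralding vacuum in all outputs but one produces a superposition of coherent states at all sums $\pm z_0\pm z_1\pm\cdots$. Its weights are positive, and the $z$'s can be chosen freely. The choice $z_0=\alpha$, together with $2k_0$ values equal to $i\pi/8\alpha$, gives the components of mode 4. One further cat gives those of mode 1.

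Prepare both modes with slightly enlarged amplitudes, and tap off the excess. Merge the taps on a beam splitter and herald vacuum in one port. For a generic splitting ratio, the other port carries coherent states $|\xi_i\rangle$ with $d$ distinct amplitudes.

Every multimode state with a finite Fock expansion can be heralded using single photons, laser light, linear optics and photon counting [26]. Prepare in this way $\sum_{n<d}|n\rangle|e_n\rangle_J$, where $|n\rangle$ is a Fock state and $|e_n\rangle_J$ is one photon in mode $n$. Mix its first mode with the tapped light on a symmetric beam splitter, and herald the counts $(d-1,0)$. This maps

$$|\xi\rangle\;\longmapsto\;e^{-|\xi|^2/2}\sum_{n<d}b_n\,\xi^{\,d-1-n}|e_n\rangle_J,\qquad b_n\ne0 .$$

By the Vandermonde determinant, the images of the $|\xi_i\rangle$ are linearly independent. A contraction on the photon, heralded by vacuum in the discarded ports, therefore turns the weighted images into a common nonzero multiple of the $|x_i\rangle$. This yields Eq. (4) exactly, before any input is supplied.

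## References

[1] C. H. Bennett et al., Phys. Rev. Lett. 70, 1895 (1993).

[2] S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. 80, 869 (1998).

[3] P. T. Cochrane, G. J. Milburn and W. J. Munro, Phys. Rev. A 59, 2631 (1999).

[4] S. J. van Enk and O. Hirota, Phys. Rev. A 64, 022313 (2001).

[5] H. Jeong, M. S. Kim and J. Lee, Phys. Rev. A 64, 052308 (2001).

[6] R. K. Pandey, S. Singh, D. Yadav and D. K. Mishra, arXiv:2602.17306.

[7] T. C. Ralph, A. Gilchrist, G. J. Milburn, W. J. Munro and S. Glancy, Phys. Rev. A 68, 042319 (2003).

[8] A. P. Lund and T. C. Ralph, arXiv:quant-ph/0410204.

[9] A. P. Lund, T. C. Ralph and H. L. Haselgrove, Phys. Rev. Lett. 100, 030503 (2008).

[10] H. Prakash, N. Chandra, R. Prakash and Shivani, Phys. Rev. A 75, 044305 (2007).

[11] Y. W. Cheong, H. Kim and H.-W. Lee, arXiv:quant-ph/0404173.

[12] R. K. Pandey, R. Prakash and H. Prakash, arXiv:2010.06829.

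[13] J. Feng, M. Zhang, M. Fadel and T. Byrnes, arXiv:2412.15011.

[14] E. Knill, R. Laflamme and G. J. Milburn, Nature 409, 46 (2001).

[15] Y.-X. Chen et al., Quantum Inf. Process. 16, 201 (2017).

[16] A. Pathak and R. S. Singh, arXiv:2403.02357.

[17] D. Boschi, S. Branca, F. De Martini, L. Hardy and S. Popescu, Phys. Rev. Lett. 80, 1121 (1998).

[18] M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. 73, 58 (1994).

[19] K. Park, S.-W. Lee and H. Jeong, Phys. Rev. A 86, 062301 (2012).

[20] L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A 183, 14 (1993).

[21] D. W. Leung and P. W. Shor, Phys. Rev. Lett. 90, 127905 (2003).

[22] K. Brádler, Phys. Rev. A 72, 042313 (2005).

[23] D. Pitalúa-García, Phys. Rev. A 87, 040303(R) (2013).

[24] M. Ahmadi, D. Jennings and T. Rudolph, New J. Phys. 15, 013057 (2013).

[25] A. Olivo and F. Grosshans, Phys. Rev. A 98, 042323 (2018).

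[26] J. Fiurášek, S. Massar and N. J. Cerf, Phys. Rev. A 68, 042325 (2003).
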